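\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMb}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tmf}{tmf}
\DeclareMathOperator{\Tmf}{Tmf}
\DeclareMathOperator{\TMF}{TMF}

\begin{document}
\title{A Short Construction of Connective\\ Topological Modular Forms of Level $n$}
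\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Meier's theorem on the existence, uniqueness and $C_2$-equivariant slices of $\tmf_1(n)$. The spectrum is given by a functorial formula, and its slices are determined without the Real orientation of Lubin--Tate theory.
\end{abstract}

\tableofcontents

\section{Introduction}
One of the basic questions about topological modular forms is which rings of modular forms occur as the homotopy groups of $E_\infty$-ring spectra. For the ring $M_*(\Gamma_1(n);\Z[\frac1n])$ of holomorphic forms of level $n\geq2$, the spectrum $\Tmf_1(n)$ of Hill and Lawson \cite{HL16} comes close. Its even homotopy groups form this ring, and its only odd homotopy group in positive degree is $\pi_1\Tmf_1(n)\cong H^1(\MMb_1(n);\omega)$. Meier showed in \cite[Theorem 1.1]{Mei23} that this group can be removed. We reprove his theorem in the following form, as Theorems \ref{thm:model} and \ref{thm:slices}.

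\begin{thm}[Meier]\label{thm:main}
For $n\geq2$ there is a connective $E_\infty$-ring $\tmf_1(n)$ with an $E_\infty$-map $\tmf_1(n)\to\Tmf_1(n)$ that is injective on homotopy groups with image $M_*(\Gamma_1(n);\Z[\frac1n])$. The space of such pairs is contractible.

The involution $(C,P)\mapsto(C,-P)$ of $\MMb_1(n)$ refines this map to one of $E_\infty$-rings in genuine $C_2$-spectra. The odd slices of $\tmf_1(n)$ vanish, and its $2k$-slice is $\Sigma^{k\rho}H\underline{M_k}$, where $M_k=M_k(\Gamma_1(n);\Z[\frac1n])$.
\end{thm}

We treat all tame congruence subgroups, so the more general Theorems 2.12 and 2.22 of \cite{Mei23} are covered as well. For later uses of these results see \cite{Sen23} and \cite{Car26}.

The original proof, which is the only one we know of, has three ingredients. The first is the vanishing of the Hopf element $\eta$ in $\Tmf_1(n)$. It is imported from \cite{MeiDec}, where the Hasse invariant is lifted to characteristic zero by an argument credited to the MathOverflow user Electric Penguin. The second is an analysis of the $E_\infty$-cone on $\eta$. It is carried out a second time for $C_2$-spectra, using equivariant stable stems, a slice Hurewicz theorem and slice truncations of commutative algebras. The third is the list of slices of $\Tmf_1(n)$. It is imported from \cite[Theorem 6.16]{MeiTop} and rests on the Real orientation of Lubin--Tate theory by Hahn and Shi \cite{HS20}.

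We use none of these results. They are replaced by three observations.
\begin{enumerate}[(1)]
\item By the duplication formula, the slope of the tangent line at a point of odd order $n$ is integral. This forces $\eta=0$.
\item Once $\eta=0$ in $Y=\tau_{\geq0}\Tmf_1(n)$, we can write down
\[\tmf_1(n)=Y\times_{\tau_{\leq1}(Y\otimes H\Z[\frac1n])}H\Z[\tfrac1n].\]
This formula is functorial in $Y$. It therefore gives both uniqueness and the $C_2$-action, and it does not have to be repeated equivariantly.
\item On the modular forms, the first two differentials in the homotopy fixed point spectral sequence are derivations. After tensoring with $MU$ these derivations fix the formal group law, so they vanish by the Serre--Tate theorem.
\end{enumerate}
Step (2) takes a few lines, and most of what follows serves to replace the two imported results. The only equivariant computation we quote is that of Hu and Kriz for $MU$.

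Several ideas are taken from earlier work. Removing a homotopy group by a pullback over a Postnikov stage goes back to Hill and Lawson \cite{HL10} and Lawson \cite[Proposition 11.1]{Law15}, and is also Meier's approach. Normalizing by the tangent line at a torsion point is the idea behind the Tate normal form. Passing to the connective cover of a cofree spectrum is how Hill and Meier \cite{HM17} treat $n=3$. Detecting differentials along a sufficiently injective map is the method of \cite[Section 6]{MeiTop}, and our final count in degree $k\rho-1$ follows the pattern of \cite[Section 6]{HS20}. Our contribution consists of the arguments (1)--(3).

\subsection*{Conventions and notation}
We work in $\infty$-categories and write $\otimes$ for the smash product. The symbols $\tau_{\geq k}$ and $\tau_{\leq k}$ always refer to the Postnikov filtration. Slices are those of \cite{HHR}. The sign representation of $C_2$ is $\sigma$, the regular one is $\rho=1+\sigma$, and $\underline{A}$ is the constant Mackey functor on $A$. Elements of $\pi_{2k}$ are said to have \emph{weight} $k$.

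\section{Constructing the connective models}
In this section we prove Theorem \ref{thm:main} for the following class of groups, taken from \cite{Mei23}.

\begin{defi}
Let $\Z_S$ be a localization of $\Z$ in which $n\geq2$ is invertible. A group $\Gamma$ is \emph{tame of level $n$} if either $\Gamma=\Gamma(n)$, or $\Gamma_1(n)\subset\Gamma\subset\Gamma_0(n)$ and $\gcd(6,[\Gamma:\Gamma_1(n)])$ is invertible in $\Z_S$.
\end{defi}

We fix such a group; Theorem \ref{thm:main} is the case $\Gamma=\Gamma_1(n)$ and $\Z_S=\Z[\frac1n]$. All moduli stacks are taken over $\Z_S$, and we abbreviate
\[X=\MMb(\Gamma),\qquad T=\Tmf(\Gamma)_S,\qquad M_k=H^0(X;\omega^{\otimes k}),\qquad M=\bigoplus_kM_k.\]
Let $C$ be the pullback to $X$ of the universal curve over $\MMb_{ell}$. We need the following background.
\begin{enumerate}[(A)]
\item The stack $X$ is smooth and proper of relative dimension $1$ over $\Z_S$, and finite over $\MMb_{ell}$ \cite[IV.3]{DR73}. In particular, each $M_k$ is finitely generated and torsionfree. The ring $M_0$ is $\Z_S[\zeta_n]$ for $\Gamma(n)$ and $\Z_S$ otherwise.
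\item Quasi-coherent cohomology on $X$ vanishes above degree $1$. Moreover $M_k=0$ for $k<0$, and $H^1(X;\omega^{\otimes k})=0$ for $k\geq2$ \cite[Proposition 2.5]{MeiTop}.
\item The spectrum $T$ is the global sections of a sheaf $\OO^{top}$ of even, weakly periodic $E_\infty$-rings with $\pi_{2k}\OO^{top}=\omega^{\otimes k}$, whose formal group is naturally identified with $\widehat C$. This is functorial in maps of modular curves over $\MMb_{ell}$ \cite{HL16}.
\end{enumerate}
By (B), the descent spectral sequence gives $\pi_{2k}T=M_k$ and $\pi_{2k-1}T=H^1(X;\omega^{\otimes k})$. So $\pi_1$ is the only odd homotopy group of $\tau_{\geq0}T$ that can be nonzero.

\subsection{The underlying ring spectrum}
We first show that $\eta$ vanishes, and then use this to remove $\pi_1$.

\begin{lemma}\label{lem:eta}
The image of $\eta\in\pi_1\Sph$ in $\pi_1T$ is zero.
\end{lemma}
\begin{proof}
As $2\eta=0$, we may assume that $2$ is not invertible in $\Z_S$, so that $n$ is odd. Let $\Spec A\to X$ be a connected \'etale chart on which $C$ has a Weierstrass equation, with coefficients $a_i$. Then $A$ is a normal domain, and $C$ is smooth over its fraction field $K$. Let $I$ be the ideal of the zero section in $\widehat C$. On our chart it is generated by $z=-x/y$.

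Let $P\in C(\overline K)$ have exact order $n$, and let $m_P$ be the slope of the tangent line at $P$. Both $x(P)$ and $x(2P)$ are roots of the division polynomial $nx^{(n^2-1)/2}+\cdots\in A[x]$, and so are integral over $A$. The duplication formula
\[m_P^2+a_1m_P=a_2+2x(P)+x(2P)\]
shows that $m_P$ is integral as well. (See \cite[III.2.3 and Exercise 3.7]{Sil09} for these formulas.) Now divide the vertical line through $P$ by the tangent line:
\[f_P=-\frac{x-x(P)}{y-y(P)-m_P(x-x(P))}\equiv z-m_Pz^2\pmod{z^3}.\]
A change of Weierstrass equation only rescales $f_P$. Hence the splitting $z\mapsto z-m_Pz^2$ of $I/I^3\to I/I^2$ over $\overline K$ does not depend on the equation.

The level structure provides a Galois-stable set of $e$ such points, with $e$ odd. For $\Gamma_1(n)$ we take the given point, for $\Gamma(n)$ the first basis vector, and otherwise the given orbit under $\Gamma/\Gamma_1(n)$, which has odd order by tameness. The sum of their slopes lies in $K$ and is integral, so it lies in $A$. Thus the sums of the splittings are defined on all charts. They glue to a map $\omega=I/I^2\to I/I^3$ on $X$ whose composite with the projection to $I/I^2$ is multiplication by $e$.

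By (C), this map is a global section of the sheaf $\omega^{-1}\otimes I/I^3$ of reduced $\OO^{top}$-cohomology of $\CP^2$ in degree $2$. By (B), it survives the descent spectral sequence. We obtain a class in $\widetilde T^2(\CP^2)$ that restricts to $e\in\widetilde T^2(\CP^1)=M_0$. Since the top cell of $\CP^2$ is attached by $\eta$, we have $e\eta=0$ in $\pi_1T$, and hence $\eta=0$.
\end{proof}

\begin{prop}\label{prop:kill}
Let $Y$ be a connective $E_\infty$-ring such that $\pi_0Y$ is an \'etale $\Z_S$-algebra and $\eta=0$ in $\pi_1Y$. There is an $E_\infty$-map $Y'\to Y$, functorial in $Y$, that is an isomorphism on $\pi_i$ for $i\neq1$ and has $\pi_1Y'=0$. The $\infty$-category of all $E_\infty$-rings over $Y$ with these two properties is contractible.
\end{prop}
\begin{proof}
The fiber of $Y\to Y\otimes H\Z\simeq Y\otimes H\Z_S$ is $Y\otimes\tau_{\geq1}\Sph$. Its homotopy begins with $\pi_0Y\otimes\pi_1\Sph$ in degree $1$, and this group maps to zero in $\pi_1Y$ by assumption. So the map
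\[Y\to LY:=\tau_{\leq1}(Y\otimes H\Z_S)\]
is an isomorphism on $\pi_0$ and $\pi_1$.

As $LY$ is an $H\Z_S$-algebra, it receives a natural $E_\infty$-map from $H\pi_0Y$ inducing the identity on $\pi_0$. If $\pi_0Y=\Z_S$, this is just the unit. In general, use that the space of algebra maps out of an \'etale algebra is equivalent to the set of algebra maps on $\pi_0$ \cite[Corollary 7.5.4.6]{HA}. We put
\[Y'=Y\times_{LY}H\pi_0Y.\]
The long exact sequence of the pullback gives the two properties.

If $W\to Y$ also has these properties, then $W$ satisfies our hypotheses, and both maps in $W\leftarrow W'\to Y'$ are equivalences over $Y$. They are natural in $W$. So the identity functor of the $\infty$-category in question is equivalent to a constant functor.
\end{proof}

A map from a connective $E_\infty$-ring to $T$ is the same as a map to $\tau_{\geq0}T$. Setting $\tmf(\Gamma)_S=(\tau_{\geq0}T)'$, we have therefore proved:

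\begin{thm}\label{thm:model}
There is a connective $E_\infty$-ring $\tmf(\Gamma)_S$ with an $E_\infty$-map to $\Tmf(\Gamma)_S$ that is injective on homotopy groups with image $M$. The space of such pairs is contractible. Every group action on the $E_\infty$-ring $\Tmf(\Gamma)_S$ lifts to $\tmf(\Gamma)_S$.
\end{thm}

\subsection{The $C_2$-equivariant refinement}
Write $R=\tmf(\Gamma)_S$. Negating the level structure defines a $C_2$-action on $T$, and hence on $R$. The generator acts on $M_k$ by $(-1)^k$, because $[-1]$ identifies a level structure with its negative and acts on $\omega$ by $-1$. To find the slices, we will compute the groups
\[\pi^h_VR=\pi_0(S^{-V}\otimes R)^{hC_2}\]
for $V=k\rho$ and $V=k\rho-1$.

We use the multiplicative $RO(C_2)$-graded homotopy fixed point spectral sequence \cite[Section 2.3]{HM17}. Let $Y$ be an $E_\infty$-ring with $C_2$-action such that
\begin{equation}\label{eq:sign}
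\text{$\pi_*Y$ is even and torsionfree, and the generator acts on $\pi_{2k}Y$ by $(-1)^k$.}
\end{equation}
The cohomology of $C_2$ with trivial and sign coefficients gives
\[E_2=(\pi_{2*}Y)[a,u^{\pm1}]/(2a).\]
Here $a$ is the permanent cycle given by $S^0\to S^\sigma$, of degree $-\sigma$ and filtration $1$. The class $u$ has degree $2-2\sigma$, an element $x$ of weight $k$ has degree $k\rho$, and both have filtration $0$. Thus $xa^su^j$ has degree $s+4j$ modulo $\rho$. As $d_r$ lowers the degree by $1$ and raises $s$ by $r$, it vanishes unless $r\equiv3\pmod4$.

Being even, $Y$ is complex orientable. Let $v_1$ and $v_2$ be the quadratic and quartic coefficients of the $2$-series, of weights $1$ and $3$. They are independent of the orientation modulo $2$ and $(2,v_1)$, respectively. The spectrum $MU$ with complex conjugation satisfies \eqref{eq:sign}. By \cite{HK01} (see also \cite[Appendix A]{GM17}), in its spectral sequence
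\begin{equation}\label{eq:HK}
\pi_{2*}MU\text{ consists of permanent cycles},\qquad d_3(u)=v_1a^3,\qquad d_7(u^2)=v_2a^7.
\end{equation}

For the next three lemmas assume that $2$ is not invertible in $\Z_S$. Then $n\geq3$ is odd, and $\MM(n)$ is an affine scheme, finite \'etale over $\MM_{ell}$ \cite[Corollary 4.7.2]{KM85}. Let $E=\TMF(n)_S$ be the associated elliptic spectrum, again with the action negating the level structure. The \'etale cover $\MM(n)\to\MM(\Gamma)$ gives the first of the equivariant ring maps
\[R\longrightarrow E\otimes MU\longleftarrow MU.\]
The ring $B=\pi_{2*}(E\otimes MU)$ is a polynomial ring over $\pi_{2*}E$. By Quillen's theorem it represents triples consisting of an elliptic curve, a full level-$n$ structure and a coordinate on the formal group. The map $\pi_{2*}MU\to B$ classifies the formal group law in this coordinate. Since $B$ is torsionfree and rationally generated by $\pi_*E$ and $\pi_*MU$, the diagonal action on $E\otimes MU$ satisfies \eqref{eq:sign}. Finally, $v_1$ reduces modulo $2$ to the Hasse invariant, both in $M$ and in $B$.

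\begin{lemma}\label{lem:der}
Every derivation $D$ from $B$ to $B/2$ or to $B/(2,v_1^j)$ that vanishes on $\pi_{2*}MU$ is zero.
\end{lemma}
\begin{proof}
First let the target be $A=B/(2,v_1^j)$. The ring maps $b\mapsto b$ and $b\mapsto b+\epsilon D(b)$ from $B$ to $A[\epsilon]/\epsilon^2$ classify two triples that agree modulo $\epsilon$ and have the same formal group law. Matching the coordinates thus gives an isomorphism of formal groups that is the identity modulo $\epsilon$. All geometric fibers are supersingular, so this is an isomorphism of the $2$-divisible groups of the curves.

The Serre--Tate theorem \cite[Theorem 2.9.1]{KM85} states that, along a nilpotent thickening of rings in which $2$ is nilpotent, the category of lifts of an elliptic curve is equivalent to that of lifts of its $2$-divisible group. So our isomorphism comes from an isomorphism of curves that is the identity modulo $\epsilon$. It preserves the level structures because the $n$-torsion is \'etale. The two triples are therefore isomorphic, which means that $D=0$.

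It follows that a derivation into $B/2$ as in the statement takes values in $\bigcap_jv_1^j(B/2)$. Every component of the smooth curve $\MM(n)_{\F_2}$ surjects onto $\MM_{ell,\F_2}$ and so contains a zero of $v_1$. Hence no nonzero element of $\pi_{2*}E/2$ is divisible by all powers of $v_1$. The same then holds in the polynomial ring $B/2$.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $N=M/(2,v_1)$.
\begin{enumerate}[(a)]
\item The maps $v_1\colon M/2\to M/2$ and $M/2\to B/2$ are injective.
\item For $k\geq3$, the map $v_2\colon N_k\to N_{k+3}$ is bijective and $N_k\to B/(2,v_1)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $B$ is polynomial over $\pi_{2*}E$, we may replace it by $\pi_{2*}E$. The group $M_k/2$ embeds into $H^0(X_{\F_2};\omega^{\otimes k})$. On the smooth curve $X_{\F_2}$, the zero locus $Z$ of $v_1$ is finite and the image of $\MM(n)_{\F_2}$ is dense. This gives (a).

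For $k\geq2$, it follows from (B) that $H^0(X_{\F_2};\omega^{\otimes k})=M_k/2$ and $H^1(X_{\F_2};\omega^{\otimes k})=0$. The exact sequence
\[0\to\omega^{\otimes(k-1)}\xrightarrow{v_1}\omega^{\otimes k}\to\omega^{\otimes k}|_Z\to0\]
on $X_{\F_2}$ then shows that $N_k=H^0(Z;\omega^{\otimes k})$ for $k\geq3$. The points of $Z$ are supersingular elliptic curves, whose formal groups have height $2$. So $v_2$ is invertible on $Z$, and the \'etale map $\MM(n)\times_XZ\to Z$ is surjective. This gives (b).
\end{proof}

\begin{lemma}\label{lem:diff}
For $Y=E\otimes MU$ or $Y=R$, and all $x\in\pi_{2*}Y$, we have
\[d_3(xa^su^j)=j\,v_1x\,a^{s+3}u^{j-1}\qquad\text{and}\qquad d_7(xa^su^{2j})=j\,v_2x\,a^{s+7}u^{2j-2}.\]
For $s\geq3$, the group of coefficients of $a^su^{2j}$ on the $E_7$-page is $\pi_{2*}Y/(2,v_1)$.
\end{lemma}
\begin{proof}
The last assertion follows from the formula for $d_3$. By the Leibniz rule, the two formulas amount to the vanishing of
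\begin{equation}\label{eq:four}
d_3(x),\quad d_3(u)-v_1a^3\qquad\text{and}\qquad d_7(x),\quad d_7(u^2)-v_2a^7.
\end{equation}
Signs play no role, as all targets are killed by $2$.

For $E\otimes MU$, the differentials on $u$ and $u^2$ come from \eqref{eq:HK}. Write $d_3(x)=D(x)a^3u^{-1}$. Then $D\colon B\to B/2$ is a derivation, and it vanishes on $\pi_{2*}MU$ by \eqref{eq:HK}. So $D=0$ by Lemma \ref{lem:der}. We can now write $d_7(x)=D'(x)a^7u^{-2}$ for a derivation $D'\colon B\to B/(2,v_1)$, which is zero for the same reason.

For $R$, the first two classes in \eqref{eq:four} have coefficients in $M/2$ that map to zero in $B/2$. They vanish by Lemma \ref{lem:alg}(a). The other two then have coefficients in $N$, of weight at least $3$, that map to zero in $B/(2,v_1)$. They vanish by Lemma \ref{lem:alg}(b).
\end{proof}

We now drop the assumption on the prime $2$.

\begin{prop}\label{prop:even}
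For $k\geq0$ we have $\pi^h_{k\rho-1}R=0$, and the restriction $\pi^h_{k\rho}R\to\pi_{2k}R=M_k$ is an isomorphism.
\end{prop}
\begin{proof}
If $2$ is invertible, the spectral sequence is concentrated in filtration $0$ and both claims are immediate. Assume that it is not. The spectral sequence converges strongly, because differentials vanish on multiples of $2$ and each $M_m/2$ is finite.

In degree $k\rho-1$, the $E_2$-page consists of the classes $xa^{4j-1}u^{-j}$ with $j\geq1$ and $x$ of weight $m=k+2j-1$. We apply Lemmas \ref{lem:alg} and \ref{lem:diff}.
\begin{itemize}
\item If $j$ is odd, $d_3$ multiplies $x\in M_m/2$ by $v_1$, and so is injective.
\item If $j\equiv2\pmod4$, then $m\geq3$. Here $d_7$ multiplies $x\in N_m$ by $v_2$, and so is injective.
\item If $j\equiv0\pmod4$, then $m\geq7$. So $x=v_2y$ in $N_m$, and the class is $d_7(ya^{4j-8}u^{2-j})$.
\end{itemize}
Thus $E_8$ vanishes in degree $k\rho-1$, and $\pi^h_{k\rho-1}R=0$. The elements of $M_k$ survive to $E_8$, after which they have no possible targets. Hence the restriction is surjective. By the cofiber sequence $(C_2)_+\to S^0\to S^\sigma$, its kernel is a quotient of $\pi^h_{k\rho+\sigma}R=\pi^h_{(k+1)\rho-1}R=0$ (compare \cite[Lemma 1.2]{Gre18}).
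\end{proof}

As usual, we regard $\Tmf(\Gamma)_S$ as a cofree genuine $C_2$-spectrum.

\begin{thm}\label{thm:slices}
The map $\tmf(\Gamma)_S\to\Tmf(\Gamma)_S$ refines to a map of $E_\infty$-rings in genuine $C_2$-spectra whose source is connective and strongly even. That is, the source satisfies $\underline\pi_{k\rho-1}=0$ and $\underline\pi_{k\rho}=\underline{M_k}$ for all $k\in\Z$. Its odd slices vanish and its $2k$-slice is $\Sigma^{k\rho}H\underline{M_k}$.
\end{thm}
\begin{proof}
Take $\tau_{\geq0}F((EC_2)_+,R)$, the connective cover of the cofree $C_2$-spectrum on $R$. Both functors are lax symmetric monoidal, being right adjoint to symmetric monoidal functors. So this is an $E_\infty$-ring over $\Tmf(\Gamma)_S$, and its underlying ring is $R$.

Let $V$ be $k\rho$ or $k\rho-1$. If $\dim V<0$, then $S^{-V}$ is $1$-connective and $\underline\pi_V$ vanishes. Otherwise $V$ is an actual representation, so taking the connective cover does not change $\underline\pi_V$. It is then computed by Proposition \ref{prop:even} and the evenness of $R$.

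Finally, the $(2k-1)$-slice of any $C_2$-spectrum is $\Sigma^{k\rho-1}H\underline\pi_{k\rho-1}$, and its $2k$-slice is $\Sigma^{k\rho}H\underline\pi_{k\rho}$ whenever $\underline\pi_{k\rho}$ is constant \cite[Propositions 2.9 and 2.13]{HM17}.
\end{proof}

\begin{remark}
Any refinement $W$ as in Theorem \ref{thm:slices}, and in particular Meier's, is equivalent to ours. By the naturality in Proposition \ref{prop:kill}, its underlying ring with $C_2$-action is $R$. The resulting map $W\to\tau_{\geq0}F((EC_2)_+,R)$ is an underlying equivalence of strongly even spectra, and hence an equivalence by \cite[Lemma 3.4]{HM17}.
\end{remark}

\end{document}
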